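\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newenvironment{assump}[1]
{\renewcommand\theassumption{#1}\begin{assumption}}{\end{assumption}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Markov chains in arbitrary cones]{Markov chains in arbitrary cones:\\ a criterion for Brownian exit asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
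We determine all cones in which Markov chains with centred and normalised increments have the exit asymptotics of Brownian motion. If the boundary of the cone has measure zero, the necessary and sufficient condition is a Dini condition on the exponents of slightly smaller and slightly larger cones. In general one adds a spectral gap condition. Under this criterion we obtain the tail of the exit time, a harmonic function and convergence to the Brownian meander. In cones with an exterior corkscrew condition we prove the same under weaker moment assumptions, for chains whose means and covariances are only asymptotically Brownian.
\end{abstract}
\maketitle

\section{Introduction, assumptions and main results}
\subsection{Introduction}
Let $\Sigma$ be a non-empty, open and connected subset of the unit sphere $\Sp$, and let $K=\{r\theta:r>0,\ \theta\in\Sigma\}$. We follow a Markov chain $X=(X(n))_{n\ge0}$ in $\R^d$ up to the time
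\[
\tau:=\inf\{n\ge1: X(n)\notin K\}.
\]
We take $d\ge2$. The half-line reduces to the half-plane by adjoining an independent coordinate.

Brownian motion stays in $K$ up to time $n$ with probability of order $n^{-p/2}$, where $p$ depends on the cone \cite{DeB,BS}. Denisov and Wachtel \cite{DW15,DW19} proved the corresponding asymptotics for random walks in cones that are convex, or star-like and $C^2$. In \cite{DW24} they weakened the moment conditions for star-like Lipschitz cones whose harmonic function $u$ satisfies
\begin{equation}\label{G}
u(x)\asymp |x|^{p-1}\dist(x,\partial K).
\end{equation}
Duraj and Wachtel \cite{DuW} proved convergence to the meander by means of a strong approximation. For chains with bounded increments, see Varopoulos \cite{V} and Mustapha and Sifi \cite{MS}.

The work closest to ours is that of Denisov and Zhang \cite{DZ}; a one-dimensional account is given in \cite{DW26}. They found the tail of $\tau$ for Markov chains with zero drift and identity covariance, in the cones of \cite{DW24} with $p\ge1$. They left two questions open. Is it enough that the drift and covariance be asymptotically Brownian? Can the conditioned functional limit theorem be proved without a strong approximation?

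All these results on random walks and chains require at least a Lipschitz boundary. Our main aim is to replace regularity by a condition that is \emph{necessary and sufficient} (Theorems~\ref{thm:suff} and~\ref{thm:nec}). It allows every $p>0$, irregular boundary points, and cones without a boundary Harnack principle. We also answer both questions of \cite{DZ} (Theorem~\ref{thm:fat}).

We use no Green function estimates. Instead we follow the chain through dyadic spheres, and measure errors against the probability of reaching the current sphere. Several ingredients adapt classical ideas. The inequality~\eqref{two} is in the spirit of Lawler's separation lemma \cite{L}. The function $\Phi$ in Lemma~\ref{lem:barrier} is a strong barrier in the sense of Ancona \cite{A}. The end of Section~\ref{sec:nec} is a form of Carleman's method \cite{C}, and the inner half of our criterion plays the role of a Wiener test for minimal thinness.

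\subsection{Assumptions and main results}
For an open set $D\subset\Sp$ let $\lambda_1(D)\le\lambda_2(D)\le\dots$ be the Dirichlet eigenvalues of the spherical Laplacian. Define $p_j(D)\ge0$ by $p_j(p_j+d-2)=\lambda_j$. Let $m_D\ge0$ be a first eigenfunction of unit $L^2$-norm, extended by zero. Put
\[
p=p_1(\Sigma),\qquad m=m_\Sigma,\qquad u(x)=|x|^pm(x/|x|).
\]
Our only standing assumption is $p>0$, which means that Brownian motion does leave $K$. We write $d(x)=\dist(x,\partial K)$, $\xi=X(1)-X(0)$, and $B(x,t)$ for the open ball.

Using the geodesic distance, define for small $\eps>0$
\[
\Sigma_\eps=\{\theta:\dist(\theta,\Sigma)<\eps\},\qquad
\Sigma_{-\eps}=\{\theta:\dist(\theta,\Sp\setminus\Sigma)>\eps\}.
\]
Put $p(\pm\eps)=p_1(\Sigma_{\pm\eps})$, so that $p(\eps)\le p\le p(-\eps)$. Let
\[
\omega(\eps)=p(-\eps)-p(\eps),\qquad \bar p_j=\lim_{\eps\downarrow0}p_j(\Sigma_\eps).
\]

\begin{assump}{(D)}
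We have $\displaystyle\int_{0}\frac{\omega(\eps)}{\eps}\,d\eps<\infty$ and $\bar p_2>p$.
\end{assump}
If $\partial\Sigma$ has measure zero, the second requirement follows from the first by Lemma~\ref{lem:stab}. The next two assumptions are those of \cite{DZ}.

\begin{assump}{(SM)}
There is a random variable $Y\ge0$ such that $\pr_x(|\xi|>t)\le\pr(Y>t)$ for all $x\in K$ and $t\ge0$, and $\e[Y^p]+\e[Y^2\log(1+Y)]<\infty$.
\end{assump}
\begin{assump}{(M2)}
For all $x\in K$ we have $\e_x\xi=0$ and $\e_x[\xi\xi^T]=I$.
\end{assump}

Let $X^{(n)}\in C[0,1]$ be the linear interpolation of $k/n\mapsto X(k)/\sqrt n$. Let $M$ be the Brownian meander in $K$. It was constructed for sufficiently regular cones by Garbit \cite{G}, and Lemma~\ref{lem:meander} constructs it in general. The density of $M(1)$ is proportional to $u(y)e^{-|y|^2/2}$. Put
\[
\varkappa=2^{-p/2}\,\frac{\Gamma((d+p)/2)}{\Gamma(p+d/2)}\int_\Sigma m(\theta)\,d\theta .
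\]

\begin{theorem}\label{thm:suff}
Assume \textup{(D)}, \textup{(SM)}, \textup{(M2)}, and $\e[Y^{2+\delta}]<\infty$ for some $\delta>0$. Then there is a function $V:K\to[0,\infty)$ such that the following hold.
\begin{enumerate}[(i)]
\item $\pr_x(\tau>n)\le C(1+|x|)^pn^{-p/2}$ for all $x\in K$ and $n\ge1$.
\item Uniformly in $|x|=o(\sqrt n)$,
\[
n^{p/2}\pr_x(\tau>n)=\varkappa V(x)+o\big((1+|x|)^p\big).
\]
Moreover $V(x)=\e_x[V(X(1));\tau>1]$, and $V(x)\sim u(x)$ when $|x|\to\infty$ with $x/|x|$ in a compact subset of $\Sigma$.
\item For every bounded continuous $F$ on $C[0,1]$, uniformly in $|x|=o(\sqrt n)$,
\[
n^{p/2}\e_x[F(X^{(n)});\tau>n]=\varkappa V(x)\,\e F(M)+o\big((1+|x|)^p\big).
\]
\end{enumerate}
\end{theorem}
For $p>2$ the only moment condition is $\e[Y^p]<\infty$. The function $V$ can vanish at some points, for instance where the chain is killed at its first step. This is why the error terms are additive.

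\begin{theorem}\label{thm:nec}
If \textup{(D)} fails, then there is a chain with bounded increments satisfying \textup{(M2)} for which one of \textup{(i)--(iii)} is false. If $\partial\Sigma$ has measure zero, the chain can be chosen so that \textup{(i)} or \textup{(ii)} is false.
\end{theorem}

\begin{remark}
Remove one interior ray from a half-space. For $d\ge3$ this does not affect Brownian motion. By the classical asymptotics for small holes \cite{O}, $\omega(\eps)\asymp1/\log(1/\eps)$ if $d=3$, while $\omega(\eps)=O(\eps)$ if $d\ge4$. So this cone satisfies (D) precisely when $d\ge4$.

The chains in Theorem~\ref{thm:nec} are spatially inhomogeneous. We do not claim that (D) is necessary within the smaller class of random walks.
\end{remark}

When the complement of $K$ is thick, the assumptions on the chain can be relaxed.

\begin{assump}{(E)}
There is $c>0$ such that every ball $B(w,r)$ with $w\in\partial K$ contains a ball of radius $cr$ disjoint from $K$.
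\end{assump}
\begin{assump}{(M1)}
There is a non-increasing function $\gamma$ with $\int_1^\infty\gamma(t)t^{-1}dt<\infty$ such that, whenever $d(x)\ge1$,
\[
|\e_x\xi|\le\gamma(d(x))/d(x),\qquad \|\e_x[\xi\xi^T]-I\|\le\gamma(d(x)).
\]
\end{assump}
\begin{assump}{(B)}
For every $r>0$ there is $n$ with $\inf_{x\in K:\,d(x)\le r}\pr_x(\tau\le n)>0$.
\end{assump}
Assumption (M1) alone permits absorbing states near $\partial K$, so a condition such as (B) is needed. Under (E), (SM) and (M2), Assumption (B) follows from the martingale central limit theorem. Write $u^*(x,t)=\sup_{B(x,t)}u$.

\begin{theorem}\label{thm:fat}
Assume \textup{(E)}, \textup{(SM)}, \textup{(M1)} and \textup{(B)}. Then \textup{(i)--(iii)} hold, and $V(x)=u(x)+o(|x|^p)$ as $|x|\to\infty$.

Suppose in addition that, for some $\beta\ge2$ with $\e[Y^\beta]<\infty$,
\begin{equation}\label{doubling}
u^*(x,s)\le C(s/t)^\beta u^*(x,t),\qquad x\in K,\ 0<t\le s.
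\end{equation}
Then $V(x)\sim u(x)$ as $d(x)\to\infty$, the error terms in \textup{(ii)} and \textup{(iii)} are $o(u^*(x,1))$, and
\begin{equation}\label{refined}
\pr_x(\tau>n)\le C\,\frac{u^*(x,1)}{u^*(x,\sqrt n)},\qquad x\in K,\ n\ge1.
\end{equation}
\end{theorem}

\begin{remark}
Lipschitz cones satisfy (E). For a Lipschitz cone with~\eqref{G} we have $u^*(x,t)\asymp(d(x)+t)(|x|+t)^{p-1}$, so~\eqref{doubling} holds with $\beta=\max(p,2)$. Thus Theorem~\ref{thm:fat} recovers the tail bound and the tail asymptotics of \cite{DZ}, including their behaviour near the boundary. It does so with (M1) and (B) in place of (M2), and it also covers $p<1$.
\end{remark}

Theorems~\ref{thm:nec} and~\ref{thm:fat} show that (E) implies (D). One might hope for a single theorem assuming only (D), (SM) and (M2). Such a theorem is false.

\begin{proposition}\label{prop:ex}
For every $A\ge1$ there are a cone in $\R^4$ satisfying \textup{(D)}, with $p=1$, and a chain satisfying \textup{(M2)} and \textup{(SM)} with $\e[Y^2\log^A(1+Y)]<\infty$, for which \textup{(ii)} and \textup{(iii)} cannot both hold.
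\end{proposition}

Section~\ref{sec:prelim} contains the estimates for Brownian motion and for the error terms. We construct $V$ in Section~\ref{sec:harm} and bound the tail of $\tau$ in Section~\ref{sec:upper}. The last three sections complete the proofs.

\section{Preliminary estimates}\label{sec:prelim}
\subsection{Estimates for Brownian motion}
Let $W$ be Brownian motion and $T_t$ its exit time from $B(0,t)$. Let $\tau^{bm}$ and $\bar\tau^{bm}$ be its exit times from $K$ and $\overline K$. We use the skew product $W(t)=R(t)\Theta(A(t))$. Here $R$ is a Bessel process, $A(t)=\int_0^tR^{-2}ds$, and $\Theta$ is an independent spherical Brownian motion. For open $D\subset\Sp$ and $0<r<1$ put
\[
Q^D_rf(\theta)=\e_{r\theta}\big[f(W(T_1));\ W(s)/|W(s)|\in D\text{ for all }s\le T_1\big],\qquad Q_r=Q_r^\Sigma .
\]
The variable $A(T_1)$ has a positive density, and $\e_{r\theta}e^{-q(q+d-2)A(T_1)/2}=r^q$ for $q\ge0$. Hence $Q_r^D$ is self-adjoint on $L^2(\Sp)$, with eigenvalues $r^{p_j(D)}$, and $Q^D_rQ^D_s=Q^D_{rs}$. Its kernel increases with $D$ and is bounded by the Poisson kernel of the ball. In particular $Q_{1/2}^D$ maps $L^2$ to $L^\infty$ with a norm bounded uniformly in $D$. Therefore $m_D\le C2^{p_1(D)}$ and, for $r\le1/4$,
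\begin{equation}\label{spec}
\sup_\theta\big|Q^D_rf(\theta)-r^{p_1(D)}\ip f{m_D}m_D(\theta)\big|\le C(2r)^{p_2(D)}\|f\|_2 .
\end{equation}
Define $\bar Q_r$ in the same way, with $\overline\Sigma$ in place of $D$. As $\eps\downarrow0$, the kernels of $Q_r^{\Sigma_\eps}$ decrease to that of $\bar Q_r$. The convergence thus holds in Hilbert--Schmidt norm, and the eigenvalues of $\bar Q_r$ are $r^{\bar p_j}$.

\begin{lemma}\label{lem:stab}
Suppose that $\bar p_1=p$.
\begin{enumerate}[(a)]
\item $\pr_y(\tau^{bm}=\bar\tau^{bm})=1$ for all $y\in K$.
\item If $\bar p_2=p$, there is a bounded $f\ge0$ with $\|f\|_2>0$, vanishing a.e.\ outside $\partial\Sigma$, such that $\bar Q_rf=r^pf$ for all $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\bar Q_rm\ge Q_rm=r^pm$ and $\|\bar Q_r\|=r^p$. Hence $(\bar Q_r-Q_r)m=0$, and by symmetry $\ip{\bar Q_r\mathbf 1_{\Sigma^c}}m=0$. Since $m>0$ on $\Sigma$, it follows that $\bar Q_r1=Q_r1$ a.e.\ on $\Sigma$. Now $A(T_1)$ is independent of $\Theta$ and has a positive density. So, from almost every point of $\Sigma$, the process $\Theta$ leaves $\Sigma$ and $\overline\Sigma$ at the same time. The Markov property at a small time extends this to every point of $\Sigma$.

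(b) Take $g\ne0$ in the top eigenspace of $\bar Q_r$ with $g\perp m$. The kernel is non-negative, so $|g|$, $g^+$ and $g^-$ lie in that eigenspace too. Each of $g^\pm$ satisfies $g^\pm\ge r^{-p}Q_rg^\pm$. As $\Sigma$ is connected, each is either positive a.e.\ or zero a.e.\ on $\Sigma$. The first alternative contradicts $g\perp m$. Take $f=|g|$.
\end{proof}

Note that $p(-\eps)\to p$ in every cone, because the sets $\Sigma_{-\eps}$ exhaust $\Sigma$.

\begin{lemma}\label{lem:comp}
Suppose that $\bar p_1=p<\bar p_2$. There are $c,C>0$ such that, for small $\eps$ and open sets $\Sigma_{-\eps}\subset D\subset D'\subset\Sigma_\eps$, we have $p_2(D')\ge p+c$ and
\[
\|m_D-m_{D'}\|_2^2\le C\big(p_1(D)-p_1(D')\big),\qquad m_D\le m_{D'}+C\sqrt{\omega(\eps)}\ \text{ everywhere}.
\]
\end{lemma}
\begin{proof}
The first claim is domain monotonicity. Write $m_D=am_{D'}+w$ with $w\perp m_{D'}$ and $a\in[0,1]$. Then
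\[
2^{-p_1(D)}\le\ip{Q^{D'}_{1/2}m_D}{m_D}\le2^{-p_1(D')}(1-\|w\|_2^2)+2^{-p_2(D')}\|w\|_2^2 .
\]
This gives $1-a\le\|w\|_2^2\le C(p_1(D)-p_1(D'))$. Finally,
\[
m_D\le2^{p_1(D)}Q^{D'}_{1/2}m_D\le2^{p_1(D)-p_1(D')}m_{D'}+C\|w\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:meander}
There is a continuous process $M$, with $M(1)$ of density proportional to $u(y)e^{-|y|^2/2}$, such that for bounded continuous $F$
\[
I_r(F):=r^{-p}\int_\Sigma m(\theta)\,\e_{r\theta}[F(W);\tau^{bm}>1]\,d\theta\longrightarrow\varkappa\,\e F(M),\qquad r\downarrow0 .
\]
\end{lemma}
\begin{proof}
On $\{\tau^{bm}>1\}$, with $\lambda=\lambda_1(\Sigma)$,
\[
\frac{u(W(1))}{u(r\theta)}=\Big[\frac{R(1)^p}{r^p}e^{-\lambda A(1)/2}\Big]\Big[e^{\lambda A(1)/2}\frac{m(\Theta(A(1)))}{m(\theta)}\Big].
\]
The first factor changes $R$ into a Bessel process $\widehat R$ of dimension $d+2p$; see \cite[Chapter XI]{RY}. Given $R$, the second changes $\Theta$ into its $m$-transform, which has stationary law $m^2d\theta$. Let $\widehat\Theta$ be the two-sided stationary version of this transform, independent of $\widehat R$. Then
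\[
I_r(F)=\e\Big[\frac{F(Z)}{\widehat R(1)^p\,m(\widehat\Theta(0))}\Bigm|\widehat R(0)=r\Big],\qquad
Z(s)=\widehat R(s)\,\widehat\Theta\Big(-\int_s^1\widehat R^{-2}dv\Big).
\]
As $r\downarrow0$, we may couple the processes $\widehat R$ so that they converge uniformly to the one started at $0$. Then $Z$ converges uniformly as well. The weights are uniformly integrable, since $\e[1/m(\widehat\Theta(0))]=\int m$ and $\widehat R(1)$ has bounded negative moments of each order less than $d+2p$. The limiting weight has mean $\varkappa$. The normalised weighted law of $Z$ defines $M$. The law of $M(1)$ follows because $\widehat R(1)$ has the $\chi$-distribution with $d+2p$ degrees of freedom.
\end{proof}

\subsection{Occupation times and the invariance principle}
Under (M1) we enlarge $\gamma$ so that it is positive and $\gamma(t)\ge\e[Y^2\min(1,Y/t)]$. By (SM), the integral in (M1) remains finite.

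\begin{lemma}\label{lem:barrier}
Under the assumptions of Theorem~\ref{thm:fat}, for every small $\alpha>0$ and all $x\in K$, $t\ge1$,
\begin{gather}
\e_x\#\{n<\tau: d(X(n))\le t\}\le Ct^2,\label{layer}\\
\pr_x(X\text{ leaves }B(x,t)\text{ before }\tau)\le C\big((1+d(x))/t\big)^\alpha.\label{escape}
\end{gather}
\end{lemma}
\begin{proof}
By (E) there is $L\ge1$ such that each $x\in K$ admits a ball $B(w,r)$ disjoint from $K$ with $r\le d(x)$ and $|x-w|\le Lr$. For $s\ge1$ put $\chi(s)=2-s^{-d}+as$. We take $a>0$ so small that $\Delta[\chi(|y|)]<0$ for $1\le|y|\le2L$. If $\alpha$ is small, then $s^{-\alpha}\chi(s)>\chi(L)$ for all $s\ge2L$. Define
\[
\Phi(x)=\inf\{r^\alpha\chi(|x-w|/r): B(w,r)\cap K=\emptyset\},\qquad x\in K.
\]
The ball above gives $\Phi(x)\le\chi(L)d(x)^\alpha$. Every competing ball has $|x-w|\ge d(x)$, so those with $|x-w|\ge2Lr$ give a larger value. Hence the infimum is attained at a ball with $|x-w|\le2Lr$ and $r\asymp d(x)$.

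For this ball, extend $y\mapsto r^\alpha\chi(|y-w|/r)$ to a positive function $\varphi$ on $\R^d$ whose derivatives of order $j=1,2,3$ are $O(r^{\alpha-j})$. Then $\Phi\le\varphi$ on $K$, with equality at $x$. By Taylor's formula and (M1), for $d(x)>r_0$ with $r_0$ large,
\[
\e_x[\Phi(X(1));\tau>1]-\Phi(x)\le\tfrac12\Delta\varphi(x)+C\gamma(d(x))d(x)^{\alpha-2}\le-c\,d(x)^{\alpha-2}.
\]
For $d(x)\le r_0$ the left side is bounded above. By (B), the expected number of visits to $\{d\le r_0\}$ before $\tau$ is bounded. Summing the increments, we obtain
\begin{equation}\label{sum}
\e_x\sum_{n<\tau}(1+d(X(n)))^{\alpha-2}\le C(1+d(x))^\alpha .
\end{equation}
Applying this at the first entrance to $\{d\le t\}$ gives~\eqref{layer}.

For~\eqref{escape} we may assume $t\ge1+d(x)$. Take a smooth $f$ with $0\le f\le1$, $f(x)=0$ and $f=1$ outside $B(x,t)$, whose derivatives of order $j$ are $O(t^{-j})$. For $y\in K\cap B(x,t)$,
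\[
|\e_yf(X(1))-f(y)|\le \frac{C}{t(1+d(y))}\le Ct^{-\alpha}(1+d(y))^{\alpha-2}.
\]
Optional stopping and~\eqref{sum} give~\eqref{escape}.
\end{proof}

In Sections~\ref{sec:prelim}--\ref{sec:limit} we continue $X$ after time $\tau$ with independent standard Gaussian steps. We use the martingale invariance principle \cite{H} in the following form. If an array of martingales satisfies the conditional Lindeberg condition, and its predictable covariances at each time $s$ converge in probability to $sI$, then it converges weakly to Brownian motion.

\begin{lemma}\label{lem:fclt}
Under the assumptions of Theorem~\ref{thm:suff} or of Theorem~\ref{thm:fat}, the following hold.
\begin{enumerate}[(a)]
\item $\bar p_1=p<\bar p_2$.
\item If $t_n\to\infty$, $y_n\in K$ and $y_n/t_n\to y$, then $X(\lfloor t_n^2\,\cdot\rfloor)/t_n$ under $\pr_{y_n}$ converges weakly to $W$ under $\pr_y$.
\item $\e_y\#\{n<\tau:|X(n)|\le t\}\le Ct^2$ for all $y\in K$ and $t\ge1$.
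\end{enumerate}
Part \textup{(c)} also holds under \textup{(SM)} and \textup{(M2)} whenever $\overline K\ne\R^d$, with $C$ depending only on $K$ and the law of $Y$.
\end{lemma}
\begin{proof}
The Lindeberg condition always follows from (SM). Under (M2) this proves (b), even for a sequence of different chains with the same $Y$. If $\overline K\ne\R^d$, the complement of $K$ contains an open cone. Then (b) gives $\pr_y(\tau\le t^2)\ge c$ for $|y|\le t$ and $t$ large, and (c) follows by the Markov property. Under (D), part (a) is immediate, and $\bar p_1>0$ implies $\overline K\ne\R^d$.

Now consider Theorem~\ref{thm:fat}. By (E) and Blumenthal's law, $W$ leaves $\overline K$ immediately from every boundary point. Hence $\bar Q_r=Q_r$, which gives (a). Part (c) follows from~\eqref{layer}. By~\eqref{layer} again, the expected sum of the norms of the conditional drifts up to time $st^2$ is at most
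\[
C\sum_{1\le2^j\le t}2^j\gamma(2^j)+st\gamma(t)=o(t).
\]
Likewise, the expected sum of the deviations of the conditional covariances from $I$ is $o(t^2)$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:step}
Under the assumptions of either theorem, let $L\ge8$, $t_n\to\infty$ and $z_n/t_n\to0$. Let $y_n\in K$ satisfy $y_n/t_n\to y$ with $|y|\le2$, and let $S_n$ be the exit time from $B(z_n,Lt_n)$. Then, for bounded continuous $f\ge0$ on $\R^d$,
\[
\limsup_{n\to\infty}\e_{y_n}\Big[f\Big(\frac{X(S_n)}{Lt_n}\Big);S_n<\tau\Big]\le CL^{-p}\big(\ip fm+L^{-c}\|f\|_\infty\big).
\]
If $y\in K$, the expectation converges to $Q_{|y|/L}f(y/|y|)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fclt}(b) and the Skorokhod representation, we may assume that the rescaled paths converge almost surely. Their exit times and exit positions from the ball then converge too. If $S_n<\tau$ for infinitely many $n$, then $W$ stays in $\overline K$ up to $T_L$. So the upper limit is at most $Q^{\Sigma_\eps}_{|y|/L}f(y/|y|)$ for each $\eps>0$. (If $y=0$, first run $W$ up to $T_1$.) Now apply~\eqref{spec}, let $\eps\downarrow0$, and use Lemma~\ref{lem:comp}. The last claim follows from Lemma~\ref{lem:stab}(a) and $\pr_y(\tau^{bm}=T_L)=0$.
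\end{proof}

\subsection{Estimates for the error term}
Let $t_*\ge2$ be a large constant, to be fixed in Proposition~\ref{prop:core}. Until then, constants do not depend on $t_*$. To the starting point $x$ we attach a centre $z$, a radius $t_0$ and an exponent $\beta$, in one of two ways.
\begin{itemize}
\item The \emph{standard choice} is $z=0$, $t_0=t_*+|x|$ and $\beta=\max(p,2)$.
\item The \emph{local choice} is $z=x$, $t_0=t_*+d(x)$, with $\beta$ from~\eqref{doubling}. It is used only for the second part of Theorem~\ref{thm:fat}.
\end{itemize}
Put $U(t)=\sup_{B(z,t)}u$ and $h(x)=U(t_0)$. For $0<t\le s$ and $\eta\in(0,1)$,
\begin{equation}\label{U}
U(s)\le C(s/t)^\beta U(t),\qquad u(y)\ge c_\eta U(t)\ \text{ if }y\in K\cap B(z,2t),\ d(y)\ge\eta t .
\end{equation}
For the standard choice this follows from homogeneity and compactness. For the local choice it follows from~\eqref{doubling} and Harnack's inequality, since
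\[
U(t)\le u^*(y,3t)\le C_\eta u^*(y,\eta t/2)\le C_\eta' u(y).
\]
Also $U(t)\asymp t^p$ for $t\ge2|z|$. Once $t_*$ is fixed, $h(x)\asymp(1+|x|)^p$ for the standard choice. For the local choice $h(x)\asymp u^*(x,1)$, and $h(x)\asymp u(x)$ if $d(x)\ge1$.

Let $t\ge t_0$ and let $S$ be the exit time from $B(z,t)$. Lemma~\ref{lem:fclt}(c), or~\eqref{layer}, gives
\begin{equation}\label{time}
\e_y[S\wedge\tau]\le Ct^2,\qquad \pr_y(S\wedge\tau>s)\le Ce^{-cs/t^2},\qquad y\in K.
\end{equation}
The second bound follows from the first by the Markov property.

\begin{lemma}\label{lem:errE}
Under the assumptions of Theorem~\ref{thm:fat}, for $y\in K$ and $t\ge t_0$,
\[
\big|\e_y[u(X(S));S<\tau]-u(y)\big|\le CU(t)\psi(t),
\]
where $\sum_{i\ge0}\psi(2^is)\to0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
Iterating (E) over dyadic balls gives the usual boundary H\"older estimate: for small $\alpha>0$, we have $u(w)\le C(d(w)/r)^\alpha u^*(w,r)$ whenever $w\in K$ and $r\ge d(w)$.

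Let $y\in K\cap B(z,t)$ and $s=\max(1,d(y))\le2t$. By~\eqref{U},
\[
u(y+v)\le CU(t)\begin{cases}((s+|v|)/t)^\alpha,&|v|\le t,\\ (|v|/t)^\beta,&|v|>t.\end{cases}
\]
Suppose that $d(y)\ge1$. The derivatives of $u$ of order $j\le3$ in $B(y,s/2)$ are then $O(U(t)(s/t)^\alpha s^{-j})$. So, for every $v$, the value $u(y+v)$ differs from the second-order Taylor polynomial at $y$ by at most
\[
CU(t)\Big[\Big(\frac st\Big)^{\alpha}\frac{|v|^2}{s^2}\min\Big(1,\frac{|v|}s\Big)+\Big(\frac{|v|}t\Big)^\beta\ind{|v|>t}\Big].
\]
Using $\Delta u(y)=0$, (M1) and (SM), we obtain
\[
|\e_yu(X(1))-u(y)|\le CU(t)\big[(s/t)^\alpha\gamma(s)s^{-2}+t^{-\beta}\e[Y^\beta;Y>t]\big].
\]
If $d(y)<1$, the same bound follows directly from the estimate for $u(y+v)$. We sum along the path up to $S\wedge\tau$, using~\eqref{layer} and $u=0$ outside $K$. This proves the claim with
\[
\psi(t)=\sum_{1\le2^j\le2t}(2^j/t)^\alpha\gamma(2^j)+t^{2-\beta}\e[Y^\beta;Y>t].
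\]
After summation over $t=2^is$, the first term contributes $O(\sum_j\gamma(2^j)\min(1,2^j/s)^\alpha)$. The second contributes $O(s^{2-\beta})$ if $\beta>2$, and $O(\e[Y^2\log(1+Y);Y>s])$ if $\beta=2$. All of these tend to zero.
\end{proof}

Under (D) the function $u$ may be discontinuous at $\partial K$, so we replace it by two smooth test functions. Let $\phi_\eps$ be a smooth probability density on $SO(d)$, supported on rotations that move every point of $\Sp$ by less than $\eps$. We choose it so that its derivatives of order $j\le3$ have $L^1$-norms $O(\eps^{-j})$. Put
\[
m^+_\eps=m_{\Sigma_\eps},\qquad m^-_\eps(\theta)=\int m_{\Sigma_{-2\eps}}(O\theta)\phi_\eps(O)\,dO,\qquad g^\pm_\eps(y)=|y|^pm^\pm_\eps(y/|y|).
\]
Each rotated copy of $\Sigma_{-2\eps}$ in this integral lies between $\Sigma_{-3\eps}$ and $\Sigma_{-\eps}$. So $g_\eps^-$ vanishes outside $K$. By Lemma~\ref{lem:comp}, for $\eps'\le\eps/3$,
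\begin{equation}\label{hand}
\max\big(m-m^+_\eps,\ m^+_{\eps'}-m^+_\eps,\ m^-_\eps-m,\ m^-_\eps-m^-_{\eps'}\big)\le C\sqrt{\omega(3\eps)} .
\end{equation}
The $L^2$ bound in that lemma and interior elliptic estimates also show that $m^\pm_\eps\to m$ locally uniformly in $\Sigma$.

\begin{lemma}\label{lem:errD}
Under the assumptions of Theorem~\ref{thm:suff}, take $\delta<\min(1,p)$ and $z=0$. For small $\eps$, all $y\in K$ and $t\ge t_0$,
\[
\pm\big(\e_y[g_\eps^\pm(X(S));S<\tau]-g^\pm_\eps(y)\big)\le Ct^p\big(\omega(3\eps)+\eps^{-3}t^{-\delta}\big).
\]
\end{lemma}
\begin{proof}
Let $y\in K$ with $|y|\ge1$. In $B(y,\eps|y|/8)$, the derivatives of $g^\pm_\eps$ of order $j\le3$ are $O(|y|^p(\eps|y|)^{-j})$. For $g_\eps^-$ this holds by construction. For $g^+_\eps$ it holds because $|w|^{p(\eps)}m^+_\eps(w/|w|)$ is harmonic in $B(y,\eps|y|/4)$.

The zero extension of $m_D$ satisfies $\Delta_{\Sp}m_D\ge-\lambda_1(D)m_D$ as a distribution, with equality in $D$. Hence
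\[
\pm\Delta g_\eps^\pm(y)\le C\omega(3\eps)|y|^{p-2}.
\]
Since $0\le g^\pm_\eps\le C|\cdot|^p$, the second-order Taylor remainder at $y+v$ is at most
\[
C|y|^p\big(|v|/(\eps|y|)\big)^{2+\delta}+C|v|^p\ind{|v|>|y|}
\]
for every $v$. Recall that $\e[Y^{\max(p,2+\delta)}]<\infty$, that $g^+_\eps\ge0$, and that $g_\eps^-=0$ outside $K$. Therefore (M2) gives
\[
\pm\big(\e_y[g^\pm_\eps(X(1));\tau>1]-g_\eps^\pm(y)\big)\le C\omega(3\eps)(1+|y|)^{p-2}+C\eps^{-3}(1+|y|)^{p-2-\delta}.
\]
This is trivially true for $|y|<1$ as well. Sum along the path, applying Lemma~\ref{lem:fclt}(c) on dyadic annuli.
\end{proof}

\section{Construction of the harmonic function}\label{sec:harm}
In this section and the next two, the assumptions of Theorem~\ref{thm:suff} or of Theorem~\ref{thm:fat} are in force. Put $t_k=2^kt_0$ and $\sigma_{-1}=0$. For $k\ge0$ let $\sigma_k$ be the exit time from $B(z,t_k)$. Define
\begin{gather*}
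P_k=\pr_x(\sigma_k<\tau),\qquad a_k=\e_x[u(X(\sigma_k));\sigma_k<\tau],\\
b_k=U(t_k)P_k,\qquad b_k^*=\max(h(x),b_0,\dots,b_k).
\end{gather*}
In this section $o(1)$ denotes a quantity that tends to zero as $t_k\to\infty$, uniformly in $x$. As $t_k\ge t_*/2$, it can be made small for all $k$ at once by increasing $t_*$.

\begin{lemma}\label{lem:over}
For every $\eta\in(0,1]$ and $k\ge0$,
\[
\e_x\big[U(|X(\sigma_k)-z|);\ \sigma_k<\tau,\ |X(\sigma_k)-X(\sigma_k-1)|>\eta t_k\big]\le o(1)\,b_k^* .
\]
In particular, $\e_x[U(|X(\sigma_k)-z|);\sigma_k<\tau]\le Cb_k^*$.
\end{lemma}
\begin{proof}
By~\eqref{time},
\[
\e_x[\sigma_k\wedge\tau]\le C\sum_{j=0}^kt_j^2P_{j-1}\le Cb_k^*\sum_{j=0}^k\frac{t_j^2}{U(t_j)}.
\]
Summing over the time of the last jump and using~\eqref{U}, we bound the expectation in the lemma by
\[
C_\eta U(t_k)t_k^{-\beta}\,\e[Y^\beta;Y>\eta t_k]\,\e_x[\sigma_k\wedge\tau]\le C_\eta b_k^*\,\e[Y^\beta;Y>\eta t_k]\sum_{j=0}^kt_j^{2-\beta}.
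\]
The last sum is bounded if $\beta>2$, and is $O(\log t_k)$ if $\beta=2$. The moment assumptions finish the proof.
\end{proof}

\begin{proposition}\label{prop:core}
If $t_*$ is large enough, then $b_k^*\le Ch(x)$ for all $x$ and $k$. The limit $V(x)=\lim_k a_k$ exists, and
\[
\sup_{x\in K}\frac{|a_k-V(x)|}{h(x)}\to0,\qquad k\to\infty .
\]
In the setting of Theorem~\ref{thm:fat}, $V(x)-u(x)=o(h(x))$ as $t_0\to\infty$. In the setting of Theorem~\ref{thm:suff}, the same holds when $x/|x|$ stays in a compact subset of $\Sigma$.
\end{proposition}
\begin{proof}
In each setting we prove two inequalities for large $t_*$:
\begin{align}
a_k&\le Ch(x)+\eps(t_*)\,b_k^*,\qquad\text{where }\eps(t_*)\to0\text{ as }t_*\to\infty,\label{one}\\
b_k&\le C\Big(h(x)+\max_{j\le k}a_j\Big)+\tfrac14b_k^*.\label{two}
\end{align}
The constants $C$ do not depend on $t_*$. For $t_*$ large enough, these inequalities give $b_k^*\le Ch(x)+\frac12b_k^*$, which is the first claim.

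\underline{The setting of Theorem~\ref{thm:fat}.}
Lemma~\ref{lem:errE} gives $|a_{k+1}-a_k|\le C\psi(t_{k+1})b_k^*$. Hence, uniformly in $l$,
\begin{equation}\label{cauchy}
|a_l-a_k|\le o(1)\,b_l^*,\qquad -1\le k\le l .
\end{equation}
Since $a_{-1}=u(x)\le h(x)$, this proves~\eqref{one}.

Let $\eta>0$ and $t_*\ge1/\eta$, and split according to the position $y=X(\sigma_k)$. If $|y-z|>\frac32t_k$, use Lemma~\ref{lem:over}. Otherwise, use~\eqref{U} when $d(y)\ge\eta t_k$, and~\eqref{escape} when $d(y)<\eta t_k$. We obtain
\[
b_{k+1}\le C_\eta a_k+C\eta^\alpha b_k+o(1)b_k^*.
\]
Together with $b_0\le h(x)$, this gives~\eqref{two} for small $\eta$. The remaining claims follow from~\eqref{cauchy}.

\underline{The setting of Theorem~\ref{thm:suff}.}
Let $\eps_k$ be the smallest number of the form $2^{-2^i}$ that is at least $t_k^{-\delta/6}$. Then
\[
\eps_k^{-3}t_k^{-\delta}\le t_k^{-\delta/2},\qquad \eps_k\le t_k^{-\delta/12}.
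\]
By (D), $\sum_{j\ge k}\omega(3\eps_j)=o(1)$. Monotonicity and (D) also give $\omega(2^{-j})\le C/j$, so that
\begin{equation}\label{sqrt}
\sum_i\sqrt{\omega(3\cdot2^{-2^i})}<\infty .
\end{equation}
Put $a^\pm_k=\e_x[g^\pm_{\eps_k}(X(\sigma_k));\sigma_k<\tau]$. We apply Lemma~\ref{lem:errD} between $\sigma_j$ and $\sigma_{j+1}$. At those $j$ for which $\eps_{j+1}\ne\eps_j$, we change the test function by means of~\eqref{hand} and Lemma~\ref{lem:over}. The costs of these changes are summable by~\eqref{sqrt}. Thus, uniformly in $l\ge k\ge-1$,
\[
a_l^+\le a_k^++o(1)b_l^*,\qquad a_l^-\ge a_k^--o(1)b_l^*.
\]
One more use of~\eqref{hand} gives
\begin{equation}\label{sandwich}
a_k^--o(1)b_l^*\le a_l\le a_k^++o(1)b_l^* .
\end{equation}
Taking $k=-1$ proves~\eqref{one}.

Next we show that for every $\eta>0$ there are a compact set $D\subset\Sigma$ and an integer $l$ such that, for $k\ge l$,
\begin{equation}\label{sep}
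\e_x\big[|X(\sigma_k)|^p;\ \sigma_k<\tau,\ X(\sigma_k)/|X(\sigma_k)|\notin D\big]\le(\eta+o(1))\,b_k^* .
\end{equation}
Given $\eta'>0$, choose $D$ and a continuous $f:\R^d\to[0,1]$ with $\ip fm\le\eta'$, such that $f(y)=1$ whenever $|y|\ge1$ and $y/|y|\notin D$. Choose $L=2^l\ge8$ with $L^{-c}\le\eta'$. Start the chain from any point of $K$ of norm at most $2t_{k-l}$. By Lemma~\ref{lem:step}, the event in~\eqref{sep} then has probability at most $C\eta'L^{-p}+o(1)$. Now use the Markov property at $\sigma_{k-l}$, and Lemma~\ref{lem:over} at $\sigma_{k-l}$ and $\sigma_k$. This gives~\eqref{sep} with $\eta=C\eta'$.

As $m$ is bounded below on $D$, we get $b_k\le C_Da_k+C(\eta+o(1))b_k^*$ for $k\ge l$. For $k<l$ we have $b_k\le2^{lp}h(x)$. This proves~\eqref{two}, and hence $b_k^*\le Ch(x)$.

Finally, $m_\eps^\pm\to m$ uniformly on $D$, and these functions are uniformly bounded. So~\eqref{sep} shows that $|a_k^+-a_k^-|/h(x)\to0$ as $k\to\infty$, uniformly in $x$. By~\eqref{sandwich}, $a_k$ converges as claimed. The case $k=-1$ of~\eqref{sandwich} gives the comparison of $V$ with $u$.
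\end{proof}

From now on $t_*$ is fixed.

\section{Upper bounds for $\pr_x(\tau>n)$}\label{sec:upper}
\begin{lemma}\label{lem:upper}
For $k\ge0$, $L\ge1$ and $n\ge1$,
\[
\pr_x(\sigma_k\wedge\tau>Lt_k^2)\le Ce^{-cL}\frac{h(x)}{U(t_k)},\qquad \pr_x(\tau>n)\le C\frac{h(x)}{U(\sqrt n)}.
\]
\end{lemma}
\begin{proof}
On the first event there is $j\in\{-1,\dots,k-1\}$ such that $\sigma_j<\tau$ and
\[
\sigma_{j+1}\wedge\tau-\sigma_j>2^{j-k}Lt_k^2=2^{k-j-2}Lt_{j+1}^2 .
\]
By Proposition~\ref{prop:core} and~\eqref{U}, we have $P_j\le C2^{\beta(k-j)}h(x)/U(t_k)$. Multiply by the bound $C\exp(-cL2^{k-j})$ from~\eqref{time}, and sum over $j$.

The second inequality is trivial for $n<t_0^2$. Otherwise choose $k$ with $t_k^2\le n<4t_k^2$, and use $\pr_x(\tau>n)\le P_k+\pr_x(\sigma_k\wedge\tau>t_k^2)$.
\end{proof}
The standard choice now gives (i), and the local choice gives~\eqref{refined}.

\section{Proof of Theorems~\ref{thm:suff} and~\ref{thm:fat}}\label{sec:limit}
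We first identify the law of the exit position.

\begin{lemma}\label{lem:exit}
Let $x=x_n\in K$ and $k=k_n\to\infty$ be such that $|x|/t_k\to0$ and $V(x)/h(x)\to v$. Then the measures
\[
\frac{t_k^p}{h(x)}\,\pr_x\big(X(\sigma_k)/t_k\in\cdot\,,\ \sigma_k<\tau\big)
\]
converge weakly to the measure $v\,m(\theta)\,d\theta$ on $\Sp$.
\end{lemma}
\begin{proof}
Consider the same measures with $k-j$ in place of $k$. By Proposition~\ref{prop:core} and Lemma~\ref{lem:over}, along a subsequence they converge for every $j\ge0$. The limits $\nu_j$ are measures on $\Sp$ of uniformly bounded mass.

Apply the Markov property at $\sigma_{k-j-l}$, and Lemma~\ref{lem:step} with $L=2^l$. For continuous $f\ge0$ this gives
\[
\nu_j(f)\le C\big(\ip fm+2^{-cl}\|f\|_\infty\big).
\]
Letting $l\to\infty$, we get $\nu_j\le Cm\,d\theta$. So $\nu_j$ is carried by $\Sigma$, where $u$ is continuous. Proposition~\ref{prop:core} and Lemma~\ref{lem:over} then yield $\nu_j(m)=v$.

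Since $\nu_l$ is carried by $\Sigma$, the second part of Lemma~\ref{lem:step} applies. With~\eqref{spec} it gives
\[
\nu_0(f)=2^{lp}\nu_l(Q_{2^{-l}}f)=v\ip fm+O(2^{-cl}).
\]
Let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:suff} and~\ref{thm:fat}]
We prove (iii) with error $o(h(x))$, for either choice of centre. Let $x=x_n$ with $|x|=o(\sqrt n)$. Passing to a subsequence, we may assume that $V(x)/h(x)\to v$, and that $t_{k_n}/\sqrt n\to r_0\in[\frac12,1]$ for suitable $k_n\to\infty$. It suffices to show that
\begin{equation}\label{goal}
\frac{n^{p/2}}{h(x)}\,\e_x[F(X^{(n)});\tau>n]\to\varkappa v\,\e F(M)
\end{equation}
for bounded Lipschitz $F$.

Fix a small $r=2^{-l}r_0$ and put $\sigma=\sigma_{k_n-l}$. By Lemmas~\ref{lem:upper} and~\ref{lem:over}, the event
\[
\{\sigma\wedge\tau>rn\}\cup\{\sigma<\tau,\ |X(\sigma)|>2r\sqrt n\}
\]
has probability at most $(Cr^{-p}e^{-c/r}+o(1))h(x)n^{-p/2}$. Suppose that this event does not occur and that $\sigma<\tau$. Let $\widetilde X^{(n)}$ be the rescaled path after time $\sigma$, and let $\tilde\tau=\tau-\sigma$. Then $\tilde\tau>n$ implies $\tau>n$, which in turn implies $\tilde\tau>(1-r)n$. Moreover
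\[
\|X^{(n)}-\widetilde X^{(n)}\|_\infty\le4r+w_r(\widetilde X^{(n)}),
\]
where $w_r$ is the modulus of continuity. So replacing $F(X^{(n)})\ind{\tau>n}$ by $F(\widetilde X^{(n)})\ind{\tilde\tau>n}$ costs at most
\[
C\ind{(1-r)n<\tilde\tau\le n}+CG_r(\widetilde X^{(n)})\ind{\tilde\tau>n},\qquad G_r:=\min(1,r+w_r).
\]

By Lemma~\ref{lem:exit}, the limiting law of the starting point of $\widetilde X^{(n)}$ is carried by $K$. From points of $K$, Lemmas~\ref{lem:fclt}(b) and~\ref{lem:stab}(a) give joint convergence of the path and its exit time, and $\tau^{bm}$ has no atoms. Hence every limit point of the left side of~\eqref{goal} differs from $vI_r(F)$ by at most
\[
Cr^{-p}e^{-c/r}+C\big[(1-r)^{-p/2}I_{r/\sqrt{1-r}}(1)-I_r(1)\big]+CI_r(G_r).
\]
Here we used Brownian scaling. By Lemma~\ref{lem:meander} this bound tends to zero with $r$; for the last term, use $G_r\le G_\eta$ for $r\le\eta$ and then let $\eta\downarrow0$. Since $I_r(F)\to\varkappa\e F(M)$, we obtain~\eqref{goal}.

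Taking $F=1$ gives the asymptotics in (ii). In particular, $V$ does not depend on the choice of centre. To see that $V$ is harmonic, multiply the identity
\[
\pr_x(\tau>n+1)=\e_x[\pr_{X(1)}(\tau>n);\tau>1]
\]
by $n^{p/2}$ and let $n\to\infty$. Dominated convergence applies by (i) and $\e[Y^p]<\infty$. The comparisons of $V$ with $u$ are contained in Proposition~\ref{prop:core}.
\end{proof}

\section{Proof of Theorem~\ref{thm:nec}}\label{sec:nec}
Assume that (i)--(iii) hold for every chain with bounded increments satisfying (M2). We derive (D). Property (iii) is used only in Step 3, and not at all if $\partial\Sigma$ has measure zero.

Let $S_t$ be the exit time of the chain from $B(0,t)$. First we note that (i) implies
\begin{equation}\label{space}
\pr_x(S_t<\tau)\le C(1+|x|)^pt^{-p}.
\end{equation}
Indeed, we may assume that $t$ is large and $|x|\le t/2$. Put $n_j=\lfloor2^{-j}t^2\rfloor$. Suppose that $S_t<\tau\le n_0$. Then, for some $j$, the chain is alive at time $n_{j+1}$ and moves a distance at least $ct/(j+1)^2$ during $[n_{j+1},n_j\wedge\tau]$. By (i) and Azuma's inequality, this has probability at most
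\[
C(1+|x|)^pt^{-p}2^{jp/2}\exp\big(-c2^j/(j+1)^4\big).
\]
Summing over $j$ and adding $\pr_x(\tau>n_0)$ gives~\eqref{space}.

Let $\mu$ be the uniform law on $B(0,\rho)$, where $\rho=\sqrt{d+2}$. It has mean zero and covariance $I$. Let $q_1=1,q_2,\dots,q_N$ be an orthonormal basis, in $L^2(\mu)$, of the polynomials of degree at most two.

\smallskip
\underline{Step 1: a chain that survives in a larger domain.}
For small $e_0>0$ put
\[
e(y)=e_0(1+|y|)^{-p-3},\qquad\Omega=\{y:\dist(y,K)<e(y)\}.
\]
Fix a dense sequence in $K$. For $y\in\Omega\setminus K$, let $\pi(y)$ be its first term within distance $e(y)$ of $y$. For all other $y$ put $\pi(y)=y$.

From $x\in K$ the chain moves to $\pi(x+v)$, where $v$ has law $g_x(v)\mu(dv)$. Here $g_x$ is a polynomial of degree at most two, chosen so that
\[
\int q_j(\pi(x+v)-x)\,g_x(v)\,\mu(dv)=\int q_j\,d\mu,\qquad j\le N .
\]
In the basis $(q_i)$ this linear system has matrix $I+O(e(x))$. It therefore has a solution, with $g_x=1+O(e(x))$ on $B(0,\rho)$. The resulting chain has bounded increments and satisfies (M2). It is killed exactly when $x+v\notin\Omega$.

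We have $\overline K\ne\R^d$, since otherwise $\tau=\infty$, contrary to (i). So Lemma~\ref{lem:fclt}(c) applies, with a constant independent of $e_0$.

Let $\varphi\ge0$ vanish outside $\Omega$ and satisfy $\varphi(y)\le A(1+|y|)^p$. Put $H(y)=\int\varphi(y+v)\mu(dv)$. Then
\[
|H(y)-H(y')|\le CA(1+|y|)^p|y-y'|\qquad\text{for }|y-y'|\le1.
\]
Suppose that $\varphi\le H$ a.e.\ in $B(0,t+\rho)$. For $y\in K\cap B(0,t)$ we then have
\begin{align*}
\e_y[H(X(1));\tau>1]&\ge\int(H\mathbf 1_\Omega)(y+v)\,\mu(dv)-CAe(y)(1+|y|)^p\\
&\ge H(y)-CAe_0(1+|y|)^{-3}.
\end{align*}
By Lemma~\ref{lem:fclt}(c) these errors are summable along the path. Thus, for every stopping time $S\le S_t$,
\begin{equation}\label{sub}
H(x)\le\e_x[H(X(S));S<\tau]+C_0Ae_0,\qquad x\in K,
\end{equation}
where $C_0$ does not depend on $e_0$.

\smallskip
\underline{Step 2: $\bar p_1=p$.}
For large $t$, let $\varphi(y)$ be the probability that $W$, started at $y\in\Omega$, leaves $B(0,t)$ before it leaves $\Omega$. Put $\varphi=0$ outside $\Omega$, and let $A=\sup_y\varphi(y)(1+|y|)^{-p}$. The strong Markov property gives $\varphi\le H$ in $B(0,t-\rho)$.

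For $y\in\Omega$ with $|y|\le t/2$ we have $\varphi(y)\le H(\pi(y))+CAe_0$. We bound $H(\pi(y))$ by~\eqref{sub} with $S=S_{t/2}$, using $H\le1$ and~\eqref{space}. For $|y|>t/2$ we use $\varphi\le1$. Altogether,
\[
A\le Ct^{-p}+C_1Ae_0,
\]
where $C_1$ does not depend on $e_0$. Fix $e_0<1/(2C_1)$. Then
\begin{equation}\label{omega}
\pr_y(W\text{ leaves }B(0,t)\text{ before it leaves }\Omega)\le C(1+|y|)^pt^{-p}.
\end{equation}
Put $\eps(t)=e_0(1+t)^{-p-4}$. The part of the cone over $\Sigma_{\eps(t)}$ within distance $t$ of the origin lies in $\Omega$. So $Q^{\Sigma_{\eps(t)}}_{1/t}1\le Ct^{-p}$. Pairing with the first eigenfunction gives $t^{-p(\eps(t))}\le Ct^{-p}$. Hence $\bar p_1=p$.

\smallskip
\underline{Step 3: $\bar p_2>p$.}
If $\partial\Sigma$ has measure zero, this follows from Lemma~\ref{lem:stab}(b). In general, suppose that $\bar p_2=p$. Take $f$ from that lemma, in the version $f=2^p\bar Q_{1/2}f$, and put $\varphi(y)=|y|^pf(y/|y|)$. For $0<|y|<t$,
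\[
\varphi(y)=\e_y[\varphi(W(T_t));T_t<\bar\tau^{bm}].
\]
By the strong Markov property, $\varphi\le H$ a.e. Also $\varphi=0$ a.e.\ outside $\partial K$, so $H(y)=0$ if $d(y)>\rho$.

Apply~\eqref{sub} with $S=n\wedge S_{L\sqrt n}$, where $L$ is large. For large $n$,
\[
H(x)\le C(L\sqrt n)^p\Big[\pr_x(\tau>n,\ d(X(n))\le\rho)+\pr_x\big(S_{L\sqrt n}\le n,\ S_{L\sqrt n}<\tau\big)\Big]+C .
\]
The first probability is $o(n^{-p/2})$ by (iii), because $M(1)\in K$. For the second, use~\eqref{space} at radius $L\sqrt n/2$ and then Azuma's inequality. This gives the bound $C(1+|x|)^p(L\sqrt n)^{-p}e^{-cL^2}$. Letting $n\to\infty$ and then $L\to\infty$, we find that $H$ is bounded on $K$. By continuity it is bounded on $\overline K$. This contradicts $\varphi\le H$ a.e., since $\varphi$ is non-trivial and homogeneous of degree $p>0$.

\smallskip
\underline{Step 4: the outer integral.}
Put $s_i=2^{2^i}$, $\eps_i=\eps(s_{i+1})$ and $\omega_i=p-p(\eps_i)$. Define
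\[
R_i=s_i^p\,Q^{\Sigma_{\eps_i}}_{1/s_i},\qquad R_i^0=s_i^p\,Q_{1/s_i}.
\]
Apply the Markov property at the spheres of radii $s_1,\dots,s_{n+1}$. Then~\eqref{omega} gives $\ip m{R_1\cdots R_nm}\le C$.

The operators $R_i^0$ and $R_i-R_i^0$ have non-negative kernels, and $R_i^0m=m$. Expand the product, and keep only the terms with exactly one factor $R_i-R_i^0$. We obtain
\[
\sum_{i\le n}\big(\ip m{R_im}-1\big)\le C,
\]
where all the terms are non-negative. By Steps 2 and 3, Lemma~\ref{lem:comp} applies. So, for large $i$,
\[
\ip m{R_im}\ge s_i^{\omega_i}\ip m{m_{\Sigma_{\eps_i}}}^2\ge(1+2^i\omega_i\log2)(1-C\omega_i)\ge1+c2^i\omega_i .
\]
Thus $\sum_i2^i\omega_i<\infty$. Since $\log(\eps_i/\eps_{i+1})\le C2^i$, monotonicity yields
\[
\int_0\frac{p-p(\eps)}{\eps}\,d\eps<\infty .
\]

\smallskip
\underline{Step 5: the inner integral.}
We compare two further chains. Let $\Lambda=\{x\in K:d(x)\le\rho+1\}$, and let $Z$ be a countable dense subset of $K$. For $x\in\Lambda$ choose measurably $z(x)\in\partial K$ and $z'(x)\in Z$ such that
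\[
|z(x)-x|\le\rho+2,\qquad |z'(x)-z(x)|\le\eta,
\]
where $\eta\in(0,1)$ is small. For $|w|\le\rho+3$ put
\[
f_w(v)=1-a\sum_jq_j(v)q_j(w),\qquad \mu_w=a\delta_w+f_w\mu .
\]
Here $a>0$ is fixed so small that $\frac12\le f_w\le2$ on $B(0,\rho)$. The measure $\mu_w$ has the same moments of order at most two as $\mu$.

Define chains $X$ and $X'$ by the following laws of their increments.
\begin{itemize}
\item At points of $K\setminus(\Lambda\cup Z)$, both use $\mu$.
\item At $x\in\Lambda\setminus Z$, the chain $X$ uses $\mu_{z(x)-x}$, and $X'$ uses $\mu_{z'(x)-x}$.
\item At points of $Z$, both use a fixed compactly supported density with mean zero and covariance $I$, bounded below on $B(0,2\rho+3)$.
\end{itemize}
Both chains have bounded increments and satisfy (M2). If $X$ starts outside $Z$, then almost surely it never visits $Z$.

Let $F_n(y)=\pr_y(\tau'>n)\mathbf 1_K(y)$ be the survival probability of $X'$, and let $x\in\Lambda\setminus Z$. From $z'(x)$ the chain $X'$ can return to $B(x,\rho)$ in one step, and $F_n$ is non-increasing in $n$. So $F_n(z'(x))\ge c\int F_n(x+v)\mu(dv)$, with $c$ independent of $\eta$. Since $f_{z'(x)-x}=f_{z(x)-x}+O(\eta)$, for small $\eta$ there is $c_1>0$ such that
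\[
F_{n+1}(x)\ge(1+c_1)\int F_n(x+v)f_{z(x)-x}(v)\,\mu(dv).
\]
Let $N_n$ be the number of visits of $X$ to $\Lambda$ before time $n$. By induction, and by (i) for $X'$,
\begin{equation}\label{weight}
\e_x[(1+c_1)^{N_n};\tau>n]\le F_n(x)\le C(1+|x|)^pn^{-p/2},\qquad x\in K\setminus Z.
\end{equation}

Let $V$ be the function in (ii) for $X$. It is harmonic, at most $C(1+|x|)^p$, and not identically zero. As the surviving part of each step has a density, $V(x)>0$ for some $x\notin Z$. Fatou's lemma and~\eqref{weight} give
\[
\sup_k\e_x[(1+c_1)^{N_k}V(X(k));\tau>k]<\infty .
\]
So the Doob transform of $X$ by $V$ visits $\Lambda$ only finitely often. Consequently there is $y\in K\setminus Z$, with $V(y)>0$, from which the transformed chain avoids $\Lambda$ with positive probability. The transformed chain leaves every ball, because $V$ is locally bounded and $\pr_y(\tau>k)\to0$. Since $V(X(S_t))\le Ct^p$, it follows that
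\[
\pr_y(S_t<\tau,\ N_{S_t}=0)\ge ct^{-p}\qquad\text{for all large }t.
\]

Until it visits $\Lambda$, the chain is a random walk with step law $\mu$. We embed it in $W$ by running $W$, at each step, to a sphere of independent random radius at most $\rho$. Hence, with probability at least $ct^{-p}$, the motion $W$ goes from $y$ to radius $t$ without leaving $K\cap\{d>1\}$.

A point of $K\cap\{d>1\}$ of norm at most $2^k$ has its direction in $\Sigma_{-2^{-k}}$. Fix a large $k_0$ with $2^{k_0}\ge2|y|$. The exit density from $y$ on the sphere of radius $2^{k_0}$ is bounded. Therefore, taking $t=2^n$,
\[
c\,2^{-np}\le C\Big\|Q_{1/2}^{\Sigma_{-2^{-k_0-1}}}\cdots Q_{1/2}^{\Sigma_{-2^{-n}}}1\Big\|_2\le C\prod_{k=k_0+1}^n2^{-p(-2^{-k})}.
\]
So $\sum_k(p(-2^{-k})-p)<\infty$. Together with Steps 3 and 4, this proves (D).\qed

\section{Proof of Proposition~\ref{prop:ex}}
Write points of $\R^4$ as $(y,s)$ with $y\in\R^3$. Fix an integer $N\ge3A+12$ and put
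\[
E=\bigcup_{i\ge1}\big(2^{-Ni}\mathbb Z^3\cap B(0,2^{-i})\big),\qquad K=\{(y,s):s>0,\ y\notin sE\}.
\]
The set $E$ is countable and compact. So $\Sigma$ is open and connected, and $\partial\Sigma$ has measure zero.

\underline{The cone.}
The set $\Sigma_\eps$ is a spherical cap, and $p(\eps)=1-O(\eps)$. Put $c=1/(6N)$. The $\eps$-neighbourhood of $E$ is covered by one ball of radius $2\eps^c$ and $O(\eps^{-1/2})$ balls of radius $\eps$. Multiply the first eigenfunction of the hemisphere by cut-off functions for the corresponding balls on $\mathbb S^3$ and for the $\eps$-neighbourhood of the equator. In dimension three, cutting out a ball of radius $r$ costs $O(r)$ in the Rayleigh quotient, and the equator costs $O(\eps)$. Hence $p(-\eps)\le1+O(\eps^c)$. Thus $p=1$ and (D) holds.

\underline{The chain.}
We define it on all of $\R^4$. The coordinate $s$ performs a simple random walk. Given the new value $s>0$, let $v$ be the vector from $y$ to a nearest point of $sE$. The coordinate $y$ moves by $v$ and by $-v$ with probability $q(|v|)$ each, where
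\[
q(r)=\frac1{4(1+r)^2\log^{A+2}(e+r)}.
\]
Otherwise it makes a uniformly bounded centred step, chosen so that its total conditional covariance is the identity. If $s\le0$, it makes a fixed bounded centred step with identity covariance.

Then (M2) holds. For large $t$ we have $\pr_x(|\xi|>t)\le2q(t-1)$, so there is a majorant with $\e[Y^2\log^A(1+Y)]<\infty$. Given the whole path of $s$, the process $y$ is a martingale with identity conditional covariances and increments majorised by $Y$.

\underline{Failure of the asymptotics.}
Suppose that (ii) and (iii) hold, and start from a point where $V>0$. Let
\[
E_k=\{4^k<\tau\le3\cdot4^k,\ s(\tau)\ge2^{k-1}\}.
\]
These events are disjoint, and $s(n\wedge\tau)+1$ is a non-negative martingale. So $\sum_k2^k\pr(E_k)<\infty$. We show that $\pr(E_k)\ge c2^{-k}k^{-1/2}$ for large $k$, which is a contradiction.

By (iii), with probability at least $c2^{-k}$ the chain is alive at time $4^k$, with $|y|\le2^k$ and $2^k\le s\le2^{k+1}$. With conditional probability at least $c$, the coordinate $s$ then stays in $[2^{k-1},2^{k+2}]$ for the next $2\cdot4^k$ steps. Condition on such a path of $s$, and put $w=2^kk^{-1/6}$.

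Apply Lindeberg's replacement argument to a smooth bump function supported in $B(0,w)$. The conditional probability that $|y(2\cdot4^k)|\le w$ is at least
\[
c(w/2^k)^3-C4^kw^{-2}\big(\e[Y^2\min(1,Y/w)]+w^{-1}\big)\ge ck^{-1/2}-Ck^{-2/3}.
\]
Here we used $\e[Y^2\min(1,Y/w)]\le C/\log w$.

By Kolmogorov's inequality, with probability at least $3/4$ the process $y$ stays in $B(0,Cw)$ for the next $\lfloor w^2\rfloor$ steps. In that ball, $\dist(y,sE)\le C2^kk^{-N/6}$. So each step made from the ball lands on $sE$ with probability at least
\[
c\,4^{-k}k^{N/3-A-2}\ge k/w^2 .
\]
Hence, for large $k$, the chain lands on $sE$ during these steps with probability at least $1/2$, and in that case $E_k$ occurs. Multiplying the bounds gives $\pr(E_k)\ge c2^{-k}k^{-1/2}$.\qed

\end{document}
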